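# Noise and large deviations of the energy flow between quantum critical heat baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the statistics of the energy transferred between two interacting conformal field theories in $d>1$ spatial dimensions, joined at different temperatures. Within fluctuating hydrodynamics we obtain the long-time noise in closed form, for every $d$ and every temperature ratio. It differs from the noise of the boosted thermal state that describes the mean flow. When the cold bath approaches zero temperature we also determine the full large-deviation function for currents below the mean. The optimal history contains a standing time-reversed shock, and we establish its optimality by matching bounds.

*Introduction.*— Joining two halves of an isolated system at different temperatures is one of the few settings in which transport far from equilibrium can be solved. For a conformal field theory (CFT) in $d=1$, the energy current and all of its cumulants are known [1]. Bhaseen, Doyon, Lucas and Schalm [2] argued that in any dimension a Lorentz boosted thermal state forms at the interface; see also Ref. [3]. They proposed that this state also governs the fluctuations, through an extended fluctuation relation (EFR). Later work replaced one of their two shocks by a rarefaction wave [4,5], and holographic simulations support the resulting mean flow [6].

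The fluctuations were left open in Ref. [4]. Doyon and Myers [7] computed the cumulants of a *homogeneous* boosted thermal state, and found that the EFR fails in $d>1$. After the quench, however, every fluctuation that reaches the interface has crossed a nonlinear wave. Ballistic macroscopic fluctuation theory treats inhomogeneous states [8], but its solutions concern integrable models and it does not cover shocks [9]. Mendl and Spohn [10] studied domain walls in non-integrable chains, focusing on a special combination of currents with $t^{1/3}$ fluctuations. To our knowledge, even the variance of the energy transferred in the protocol of Ref. [2] has not been found.

We obtain this variance for all temperatures in Eq. (12). For emission into a cold bath we then go beyond Gaussian order. Equations (15)–(18) give the probability of every current between zero and the mean.

*Setup.*— A CFT without conserved charges is prepared at temperature $T_L=1/\beta_L$ for $x<0$, and at $T_R=1/\beta_R\le T_L$ for $x>0$. It fills a channel with specular walls and a large cross-section $A$. We take the long-time limit at fixed $A$, so that only energy and $x$-momentum are relevant. In local equilibrium at rapidity $\theta$,

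$$T^{\mu\nu}=w\,u^\mu u^\nu+p\,\eta^{\mu\nu},\qquad p=a_dT^{d+1},\qquad w=(d+1)p, \tag{1}$$

with $u=(\cosh\theta,\sinh\theta)$. The energy transferred per unit area is $Q=\int_0^\tau dt\,T^{tx}(x=0,t)$. Its generating function is

$$F(z)=\lim_{\tau\to\infty}\frac{1}{A\tau}\ln\langle e^{zAQ}\rangle .$$

The mean current is $J_E=\lim\langle Q\rangle/\tau$ and the noise is $c_2=\lim A\,{\rm Var}(Q)/\tau$. The EFR asserts that $F'(z)=J_E(\beta_L-z,\beta_R+z)$.

We use the standard assumptions of Euler-scale fluctuation theory [8,11,12].

1. Macroscopic profiles may be counted classically. A profile with entropy $S$ per unit area has $e^{AS}$ microstates, to leading exponential order. The evolution preserves this counting and is time-reversal invariant.
2. Almost all microstates of a profile follow the solution of $\partial_\mu T^{\mu\nu}=0$ that obeys the second law. Small long-wavelength fluctuations follow the linearized equations and jump conditions.
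3. Rare histories, of probability $e^{-O(\tau)}$, may violate the second law. They conserve energy and momentum, and their stress tensor is a local average of tensors of the form (1).

*One Dimension.*— In $d=1$ the right- and left-movers propagate freely. Thus $Q$ is the energy of the right-movers initially in $(-\tau,0)$, minus that of the left-movers initially in $(0,\tau)$. These are independent thermal variables, and for central charge $c$,

$$F(z)=\frac{c\pi}{12}\left[\frac1{\beta_L-z}-\frac1{\beta_L}+\frac1{\beta_R+z}-\frac1{\beta_R}\right]. \tag{2}$$

This is the result of Ref. [1], and it obeys the EFR. The argument requires that fluctuations cross the outgoing fronts unchanged, which is false in $d>1$.

*Higher Dimensions.*— We define the rapidity of sound $\sigma$ and two related constants by

$$\tanh\sigma=\frac1{\sqrt d},\qquad \kappa=\tanh2\sigma=\frac{2\sqrt d}{d+1},\qquad m=\frac1{2\sinh2\sigma}=\frac{d-1}{4\sqrt d}.$$

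Sound travels at velocities $v_\pm=\tanh(\theta\pm\sigma)$, along the vectors $k_\pm=(\cosh(\theta\pm\sigma),\sinh(\theta\pm\sigma))$. We write $\bar k_\pm$ for $k_\pm$ with its two components exchanged. In a smooth flow the Riemann invariants

$$r_\pm=\sqrt d\,\ln(T_L/T)\mp\theta$$

are constant along the $\pm$ rays. We also set $P=\sqrt{p/p_L}=e^{-(r_++r_-)/2\kappa}$ and $\beta=(\beta^t,\beta^x)=u/T$. Direct differentiation gives

$$\frac{\partial T^{\mu\nu}}{\partial r_\pm}=-2mw\,k_\pm^\mu k_\pm^\nu,\qquad \frac{\partial\beta}{\partial r_\mp}=\pm\frac{\bar k_\pm}{2T\cosh\sigma}, \tag{3}$$

where the indices run over $t$ and $x$.

Consider a shock with pressure ratio $\chi>1$. In its rest frame, let the fluid have rapidity $\alpha_1$ on the dilute side and $\alpha_2$ on the dense side. Continuity of $T^{tx}$ and $T^{xx}$ gives

$$\sinh^2\alpha_1=\frac{d\chi+1}{d^2-1},\qquad \sinh^2\alpha_2=\frac{d/\chi+1}{d^2-1}, \tag{4}$$

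so that $\alpha_2<\sigma<\alpha_1$. We introduce

$$g=\sqrt{\frac{d\chi+1}{\chi+d}},\qquad \rho=\frac{g-1}{g+1},\qquad y=\tfrac12\ln\chi .$$

The addition formulas then yield

$$\sinh(\alpha_1\pm\sigma)=\sqrt\chi\,\sinh(\sigma\pm\alpha_2),\qquad \frac{\sinh(\alpha_1-\sigma)}{\sinh(\alpha_1+\sigma)}=\rho, \tag{5}$$

$$\sinh(\alpha_1-\alpha_2)=\kappa\sinh y,\qquad \frac{\cosh y}{\cosh(\alpha_1-\alpha_2)}=\frac{g^2+1}{2g}. \tag{6}$$

The mean flow [4,5] consists of a fan, a plateau and a shock. In the fan, $r_+=0$ and $x/t=v_-$. The shock enters the cold bath with rapidity $\alpha_1$. The plateau has rapidity $\theta_s=\alpha_1-\alpha_2$ and pressure $\chi p_R=p_Le^{-2\theta_s/\kappa}$, which fixes $\chi$.

If $\theta_s>\sigma$, the interface lies at the sonic point of the fan and we call the flow choked. This occurs for $T_L/T_R$ above about $3.5$ in $d=2$ and $2.1$ in $d=3$. In all cases the state at $x=0$ is

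$$\theta=\min(\theta_s,\sigma),\qquad T=T_Le^{-\theta/\sqrt d},\qquad J_E=w\sinh\theta\cosh\theta. \tag{7}$$

*Fluctuations.*— We transport the initial thermal fluctuations to the interface, following the approach used for exclusion processes [13] and in Ref. [8].

In a uniform state, the entropy cost per unit volume of a small fluctuation is $-\frac12(\delta\beta^t\delta T^{tt}-\delta\beta^x\delta T^{tx})$. By Eq. (3) this equals $w\sum_\pm k^t_\pm\,\delta r_\pm^2/(4T\cosh\sigma)$. We label the sound rays by

$$X_\pm=P\,[\,x\cosh(\theta\pm\sigma)-t\sinh(\theta\pm\sigma)\,].$$

The two modes are then independent white noises, with

$$A\langle\delta r_\pm(X)\delta r_\pm(X')\rangle=N(T)\,\delta(X-X'),\qquad N(T)=\frac{2TP\cosh\sigma}{w}\propto T^{-(d-1)/2}. \tag{8}$$

The two baths supply four such noises, $\delta r_\pm^L$ and $\delta r^R_\pm$.

Consider first the fan. The background value of $r_+$ is uniform, so $\delta r_+$ is constant along the unperturbed $+$ rays. A point in the fan may be written as $(t,x)=\ell k_-$. Since $k_+$ is boosted by $2\sigma$ relative to $k_-$, a $+$ ray obeys $d\theta=\kappa\,d\ln\ell$. Together with $P=e^{-\theta/\kappa}$, this shows that $X_+=-P\ell\sinh2\sigma$ is conserved. Everywhere behind the shock we therefore have $\delta r_+=\delta r_+^L(X_+)$.

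Now consider the shock, whose linear perturbations were first analyzed relativistically by Kontorovich [14]. The jumps across it, behind minus ahead, are $[r_\pm]=-\kappa y\mp(\alpha_1-\alpha_2)$. By boost and scale invariance this holds for any upstream state. Differentiating with the help of Eq. (6) gives

$$\delta[r_-]=-\rho^2\,\delta[r_+].$$

The displacement of the shock does not enter, because the background is uniform on each side.

On the shock trajectory $(t,x)=\ell(\cosh\alpha_1,\sinh\alpha_1)$, Eq. (5) shows that $X_-$ has the same value $X$ on both sides. It also gives $X_+=\rho X$ ahead of the shock and $X_+=-\rho X$ behind it. The left-moving sound in the plateau is therefore

$$\delta r_-(X)=\delta r_-^R(X)+\rho^2\left[\delta r_+^R(\rho X)-\delta r_+^L(-\rho X)\right]. \tag{9}$$

Relative to the thermal value $N(T)$, the two modes at the interface have strengths

$$n_+=\Big(\frac{T}{T_L}\Big)^{(d-1)/2},\qquad n_-=(1+\rho^3)\Big(\frac{T}{T_R}\Big)^{(d-1)/2}+\rho^3n_+ . \tag{10}$$

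The fan cools the right-moving sound, as also happens to longitudinal sound in Bjorken flow [15]. The shock amplifies the left-moving sound, and the last term of Eq. (9) correlates the two modes.

Let $C_\pm=\cosh(\sigma\pm\theta)$ and $S_\pm=\sinh(\sigma\pm\theta)$. Integrating Eq. (3) along $x=0$ gives

$$\delta Q=-\frac{2mw}{P}\left[C_+\int_{-P\tau S_+}^0 dX\,\delta r^L_+-C_-\int_0^{P\tau S_-}dX\,\delta r_-\right]. \tag{11}$$

The reflected wave in Eq. (9) adds $\rho\,C_-\int_{-\rho P\tau S_-}^0dX\,\delta r_+^L$ to the bracket. Its range lies inside that of the first integral, which produces a cross term. Squaring and averaging, we obtain our first result:

$$\boxed{\,c_2=\frac{(d-1)^{3/2}}{2\sqrt d}\,wT\left[n_+C_+^2S_++n_-C_-^2S_-+2\rho^2n_+C_+C_-S_-\right]\,} \tag{12}$$

Here $w$, $T$ and $\theta$ refer to the state (7). For choked flow $S_-=0$, and the cold bath drops out:

$$c_2=\frac{(d+1)^2}{\sqrt{d(d-1)}}\,e^{-\sigma/\kappa}\,T_LJ_E. \tag{13}$$

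At $T_L=T_R$, Eq. (12) gives $c_2=\sqrt d\,wT$. This equals $\lim 2J_E/(\beta_R-\beta_L)$, as the fluctuation-dissipation theorem requires. As $d\to1$ with $a_1=c\pi/6$, it gives $(c\pi/6)(T_L^3+T_R^3)$, in agreement with Eq. (2).

Setting $n_\pm=1$ and $\rho=0$ in Eq. (12) gives the noise $c_2^{\rm th}$ of the boosted thermal state. The true noise departs from it already near equilibrium:

$$\frac{c_2}{c_2^{\rm th}}=1-\frac{(d-1)(5d+19)}{64}\ln^2\frac{T_L}{T_R}+\dots$$

For choked flow the ratio is $e^{-2m\sigma}$, which is $0.73$ in $d=2$ and $0.68$ in $d=3$.

The difference persists if early times are discarded. For a counting window $f\tau<t<\tau$ with fixed $f>\rho S_-/S_+$, the cross term disappears but the factors $n_\pm$ remain. The results of Ref. [7] apply in the other order of limits, where the window is moved to infinitely late times before it is made long.

*Large Deviations.*— We now take $T_R\to0$, after $\tau\to\infty$, and write the probability that $Q\simeq j\tau$ as $e^{-A\tau\Phi(j)}$. The answer involves a vector $b=(b^t,b^x)$, depending on $r_\pm$, of the form

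$$\frac{\partial b}{\partial r_-}=\frac{U\bar k_+}{P},\quad \frac{\partial b}{\partial r_+}=\frac{V\bar k_-}{P};\qquad \frac{\partial U}{\partial r_+}=mV,\quad\frac{\partial V}{\partial r_-}=mU. \tag{14}$$

The last two equations are the integrability conditions for the first two. They follow from $\partial\bar k_\pm/\partial r_-=-\partial\bar k_\pm/\partial r_+=k_\pm/2$ and $k_\pm=\pm2m(\cosh2\sigma\,\bar k_\pm-\bar k_\mp)$. This system is a form of Khalatnikov's hodograph equation [16]. By Eq. (3), $\beta$ is one solution, with $U=-V=e^{-m(r_++r_-)}/(2T_L\cosh\sigma)$.

We need the solution that equals $(\beta_L,0)$ on $r_-=0$ and equals $\beta$ on $r_+=0$. Iterating Eq. (14) gives it in terms of the Bessel function $I_0$:

$$\begin{aligned} b(r_+,r_-)&=\beta(0,r_-)+\int_0^{r_+}dr'\,\frac{V\bar k_-}{P}\bigg|_{(r',r_-)},\\ V(r_+,r_-)&=\frac{m}{2T_L\cosh\sigma}\int_0^{r_-}ds\,e^{-ms}I_0\!\left(2m\sqrt{r_+(r_--s)}\right).\end{aligned} \tag{15}$$

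For $r_\pm\ge0$ we have $V\ge0$, and hence $U>0$.

Our second result is as follows. For each $0<j<J_E$, determine $r>0$, $\chi>1$ and $z$ from the three equations

$$j=w_L\,e^{-2(r+\alpha_2)/\kappa}\sinh\alpha_2\cosh\alpha_2, \tag{16}$$

$$b(r,r+2\alpha_2)=\frac{\chi^{1/(d+1)}}{T_2}(\cosh\alpha_1,\sinh\alpha_1)+(z,0), \tag{17}$$

where $T_2=T_Le^{-(r+\alpha_2)/\sqrt d}$ and $\alpha_{1,2}(\chi)$ are given by Eq. (4). Then

$$\boxed{\;\Phi(j)=-\int_j^{J_E}z(j')\,dj',\qquad F'(z)=j\;} \tag{18}$$

This replaces the EFR for $z<0$.

We first check that a solution exists. At fixed $j$, Eq. (16) makes $r$ a decreasing function of $\chi$ that is positive at $\chi=1$. The $x$-component of Eq. (17) reads

$$G\equiv T_2b^x-\chi^{1/(d+1)}\sinh\alpha_1=0.$$

At $\chi=1$, positivity of $V$ gives $G\ge e^{-r/2\sqrt d}\sinh(\sigma+r/2)-\sinh\sigma>0$. If $r$ reaches zero at some finite $\chi$, then $T_2b^x=\sinh\alpha_2$ there and $G<0$. Otherwise $r$ stays bounded, and $G\to-\infty$ as $\chi\to\infty$. In either case $G$ has a zero, and the $t$-component gives $z$.

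*Optimal History.*— To derive Eq. (18), we construct a history with $Q=j\tau$ and then show that none is more probable.

Immediately to the left of $x=0$ we place the uniform state with temperature $T_2$ and rapidity $\alpha_2$. It has $r_+=r$ and $r_-=r+2\alpha_2$. Immediately to the right we place the state with rapidity $\alpha_1$ and a pressure smaller by the factor $\chi$. By Eq. (4) the discontinuity is stationary, and it carries the current (16). Fluid crosses it from the dense side to the dilute side, so it is a time-reversed shock. The role of such anti-shocks in rare events is known for a single conservation law [12,17].

On the right, a fan centered at the origin connects this flow to the vacuum. It lies in $x>0$ because $\alpha_1>\sigma$.

On the left, the uniform state is bounded by two centered waves. One is a fan issuing from the origin, in which $r_+=r$ and $r_-$ falls to zero. The other is a compression wave focusing at $(t,x)=(\tau,0)$, in which $r_-=r+2\alpha_2$ and $r_+$ falls to zero. Both lie in $x<0$ because $0<\alpha_2<\sigma$.

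We must check that these two waves cross without breaking. Their overlap corresponds to the rectangle $0\le r_+\le r$, $0\le r_-\le r+2\alpha_2$. Along a $\pm$ ray, only $r_\mp$ varies and $(dx,dt)$ is parallel to $\bar k_\pm$. Hence $(x,t)$ also satisfies Eq. (14), with its own amplitudes $\tilde U$ and $\tilde V$.

On the side $r_+=r$ we have $(t,x)=\ell k_-$ with $P\ell$ constant, so $\tilde U=mP\ell>0$. On the side $r_-=r+2\alpha_2$ we have $(t,x)=(\tau,0)-\ell'k_+$ with $P\ell'$ constant, so $\tilde V=-mP\ell'<0$. Integrating inwards,

$$\tilde U=mP\ell+m\int_{r_+}^{r}dr_+'\,(-\tilde V),\qquad -\tilde V=mP\ell'+m\int_{r_-}^{r+2\alpha_2}dr_-'\,\tilde U .$$

Iteration converges and gives $\tilde U>0>\tilde V$ throughout. Along each line of constant $t$, both $r_+$ and $r_-$ therefore increase with $x$, and the flow is single valued.

Outside the overlap, straight $+$ rays run backwards from the side $r_-=0$ to $t=0$. Straight $-$ rays run forwards from the side $r_+=0$ to $t=\tau$. Each family spreads out as it leaves the overlap, and beyond them lies the undisturbed bath. Thus, in the whole region $x<0$,

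$$\partial_xr_\pm\ge0,\qquad r_-\big|_{t=0}=0,\qquad r_+\big|_{t=\tau}=0. \tag{19}$$

*Matching Bounds.*— For an arbitrary history, let $E_{L,R}$ be the energies of the two halves and $\ln Z$ the logarithm of the initial partition function, all per unit area. Define

$$W=\beta_LE_L(0)+\beta_RE_R(0)-S(\tau)+\ln Z .$$

A history cannot be realized by more microstates than its final profile contains. By assumption 1, its probability is at most $e^{-AW}$.

The history constructed above attains this bound. Its time reverse is a solution whose only discontinuity is an ordinary shock. By assumption 2, almost every microstate of its final profile has come from it.

It remains to show that this history minimizes $W-zQ$. We adapt the relative entropy method for conservation laws [18]. Using our history, define a field $b(x,t)$ equal to $b(r_+,r_-)$ for $x<0$ and to $\beta+(z,0)$ for $x>0$. It has three properties.

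- It is continuous across $x=0$, by Eq. (17).
- It obeys $\partial_xb^x\ge0$. On the left this follows from Eq. (19) and $U,V\geq0$. On the right it follows from Eq. (3).
- Along the $\pm$ rays, $db^t=v_\pm\,db^x$, by Eq. (14).

The last property says that $v_\pm$ are the roots of a quadratic, so that for all $v$,

$$\partial_tb^t+v(\partial_xb^t-\partial_tb^x)-v^2\partial_xb^x=-(v-v_+)(v-v_-)\,\partial_xb^x .$$

Now let $\hat T^{\mu\nu}$ be any competing history, and set $B(t)=\int dx\,(b^t\hat T^{tt}-b^x\hat T^{tx})$. Conservation of $\hat T^{\mu\nu}$ gives

$$\frac{dB}{dt}=-\int dx\,\partial_xb^x\left[\hat T^{xx}-(v_++v_-)\hat T^{tx}+v_+v_-\hat T^{tt}\right].$$

For a tensor of the form (1) with parameters $\hat w$ and $\hat\theta$, the identity $(d+1)\sinh^2\sigma=\cosh2\sigma$ reduces the bracket to

$$\frac{\hat w\,\sinh^2(\hat\theta-\theta)}{\cosh(\theta+\sigma)\cosh(\theta-\sigma)}\ \ge 0 .$$

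The bracket is linear in $\hat T^{\mu\nu}$, so it is also non-negative for the averages allowed by assumption 3. Hence $B(0)\ge B(\tau)$, whatever shocks or anti-shocks the competitor contains. Equality holds for our own history.

Initially $b=(\beta_L,0)$ on the left and the right half is empty, so $B(0)=\beta_LE_L(0)$ and $Q=E_R(\tau)$. At the final time, $b=\beta$ on the left and $b=\beta+(z,0)$ on the right. Writing $\hat s$ for the competitor's entropy density, we find

$$\begin{aligned}W-zQ&\ge\ln Z+\int dx\,\big(\beta^t\hat T^{tt}-\beta^x\hat T^{tx}-\hat s\big)_{t=\tau}\\&\ge\ln Z-\int dx\,\big(p\,\beta^t\big)_{t=\tau}.\end{aligned} \tag{20}$$

The second step is the Gibbs variational principle. The last line is independent of the competitor, and our history saturates both steps.

The cold limit needs some care, because $b$ diverges at the tip of the right-hand fan. We stop that fan at a rapidity $\theta_*$ and continue $b$ as a constant beyond it. By causality we may confine the cold bath to $0<x<\tau$ without affecting $Q$, so all histories are empty for $x>2\tau$. Once $\beta_R+z$ exceeds the constant value of $b^t+|b^x|$, the inequality $|\hat T^{tx}|\le\hat T^{tt}$ gives

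$$\beta_LE_L(0)+(\beta_R+z)E_R(0)\ge B(0).$$

Equation (20) then holds up to errors of order $\tau T_R^d$ and $\tau e^{-(\sqrt d-1)\theta_*}$. These vanish on taking $T_R\to0$ and then $\theta_*\to\infty$.

We conclude that $\tau\Phi(j)$ is the value of $W$ on our history, and that $\Phi(j')\ge\Phi(j)+z(j'-j)$ for every $j'$. Thus $\Phi$ is convex on $(0,J_E)$ with slope $z(j)$. As $j\to J_E$, Eq. (16) forces $r\to0$ and $\chi\to1$, so the history becomes the mean flow and $\Phi\to0$. This establishes Eq. (18).

*Cumulants.*— We finally expand about the mean. Let $\Delta=(\alpha_1-\alpha_2)/2$, so that $\alpha_{1,2}=\sigma\pm\Delta+O(\Delta^2)$. By Eq. (6), the jump in $r_+$ at the anti-shock is $O(\Delta^3)$. To second order, Eq. (17) becomes

$$2\cosh\sigma\,(z,0)=\int_0^r dr_+\,\big[1+m(2m\sigma-1)r_+\big]\frac{\bar k_-}{T_LP}-\int_{r+2\alpha_2}^{r+2\alpha_1}dr_-\,\frac{\bar k_+}{T}.$$

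The first integral is taken at $r_-=r+2\alpha_2$ and the second at $r_+=r$. The midpoint rule is exact to this order. With $\epsilon=(d-1)/(d+1)$, it gives $\Delta=\epsilon\,e^{2m\sigma}r/4+O(r^2)$ and

$$z=-\frac{\kappa\,e^{\sigma/\kappa}\,r}{2T_L\cosh\sigma}\left[1+\frac{r}{2\kappa}+\frac{m(2m\sigma-1)r}{2}\right]+O(r^3).$$

Equation (16) gives

$$\frac{j}{J_E}=1-\frac{2r}{\kappa}+\frac{2r^2}{\kappa^2}-8m^2\Delta^2+O(r^3).$$

Eliminating $r$, we obtain $F'(z)=J_E+c_2z+c_3^-z^2/2+\dots$ for $z<0$. The linear coefficient reproduces Eq. (13), which was derived by a different method. The next coefficient is

$$c_3^-=\frac{c_2^2}{2J_E}\left[3+\frac{\epsilon}{2}(2m\sigma-1)-\frac{\epsilon^4}{8}e^{4m\sigma}\right]. \tag{21}$$

The superscript indicates a derivative from the left, since we do not assume that $F$ is analytic at $z=0$. As $d\to1$ this gives $6T_L^2J_E$, again in agreement with Eq. (2). For $T_R\to0$ the formulas evaluate as follows.

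| | $d=2$ | $d=3$ |
|---|---|---|
| $c_2/(T_LJ_E)$, Eq. (13) | 2.50 | 3.05 |
| $c_2/(T_LJ_E)$, boosted thermal state | 3.41 | 4.47 |
| $c_2/(T_LJ_E)$, EFR | 3 | 4 |
| $c_3^-/(T_L^2J_E)$, Eq. (21) | 9.0 | 13.2 |
| $c_3/(T_L^2J_E)$, EFR | 12 | 20 |

*Conclusions.*— The fluctuations computed here are universal, depending on the theory only through $a_d$. In $d>1$ they are given neither by the boosted thermal state nor by the EFR. We have found the noise at all temperatures, and the entire lower tail of the distribution for emission into a cold bath.

Both results rest on the hydrodynamic assumptions 1–3, which we have not derived from a microscopic CFT. Beyond Gaussian order, the upper tail and the case $T_R>0$ remain open. We expect the optimal histories there to contain shocks together with anti-shocks, so that counting final microstates would no longer give a sharp bound.
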